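# Propagation of singularities through rough media and regularized interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove propagation of singularities for wave equations whose coefficients are smooth in some variables and merely bounded in the others. The theorem applies to Colombeau solutions and to ordinary weak solutions. For a jump regularized at the scale ε we prove a sharper theorem, valid in every dimension, for curved interfaces, for jumps of any size and at every angle of incidence. For the usual nonnegative mollifiers, the generalized wave front set follows the classical reflected, refracted and gliding rays. For two homogeneous half-spaces we determine the generalized wave front set of the fundamental solution exactly, head waves included.

## 1. Introduction

We work in the special Colombeau algebra. Its elements are represented by *moderate* nets $u=(u_\varepsilon)$ of smooth functions: on compact sets, each derivative is $O(\varepsilon^{-N})$ for some $N$. If $N$ can be chosen independently of the derivative, then $u\in\mathcal G^\infty$. A covector $(z_0,\zeta_0)$ lies outside $\mathrm{WF}_g(u)$ if there are a cutoff $\psi$ equal to 1 near $z_0$, a conic neighbourhood $\Gamma$ of $\zeta_0$, and an $N$ such that, for every $l$,
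$$|\widehat{\psi u_\varepsilon}(\zeta)|\le C_l\,\varepsilon^{-N}\langle\zeta\rangle^{-l}\qquad(\zeta\in\Gamma,\ \varepsilon<\varepsilon_l).$$

Hörmann and Kunzinger [HK] bounded the wave front set of a product whose factors are in favourable position, and showed that the bound fails otherwise. A principal purpose of this theory is to describe waves in discontinuous media [HdH, DO]. In that problem the position is unfavourable: a coefficient and the gradient of the solution are both singular in both directions conormal to the interface.

### Previous results

In the Colombeau setting, the pseudodifferential and Fourier integral methods of [GH, GO, Gl] require regular (slow scale) coefficients, or coefficients depending only on time. Jumps in time are treated in [DHO, DO]. For the wave equation with a jump in space, the strongest result I know is due to Deguchi and Oberguggenberger [DO, §4.1]. They determine the singular support for a point source in **one space dimension**, under **bounds on the height of the jump**.

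In the classical setting, propagation is known:

- at smooth boundaries (Melrose–Sjöstrand [MS]) and corners (Vasy [V]);
- at fixed interfaces with conormal structure (see de Hoop–Uhlmann–Vasy [dHUV]);
- in a finite Sobolev range for $C^r$ coefficients, $r>1$ (Rozendaal [R], following Bony, Taylor and Smith);
- for defect measures and $C^1$ metrics (Burq–Dehman–Le Rousseau [BDL]).

These results do not allow arbitrary measurable layering. Nor do they control $\mathrm{WF}_g$ at a regularized jump, since $\mathrm{WF}_g$ sees wavelengths larger than, comparable to, and smaller than the width of the transition layer.

### The result for a mollified jump

Let $S\subset\mathbb R^d$ be a smooth, properly embedded hypersurface dividing space into two sides, labelled $\pm$. Let $\rho,\kappa$ be bounded above and below by positive constants and smooth up to $S$ from each side. Assume that the speeds $c_\pm=(\kappa_\pm/\rho_\pm)^{1/2}$ differ at every point of $S$. For real $\varphi\in C_c^\infty(\mathbb R^d)$ with integral 1, put $\varphi_\varepsilon=\varepsilon^{-d}\varphi(\cdot/\varepsilon)$ and
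$$P_\varepsilon=\rho_\varepsilon\partial_t^2-\operatorname{div}\kappa_\varepsilon\nabla,\qquad \rho_\varepsilon=\rho*\varphi_\varepsilon,\quad\kappa_\varepsilon=\kappa*\varphi_\varepsilon .$$

Near the interface $\mathbb R\times S$, let $x$ be the signed distance and let $y=(t,y')$, where $y'\in S$ is the foot point. Let $\eta=(\tau,\eta')$ be dual to $y$. On the interface put $r_\pm=\rho_\pm\tau^2-\kappa_\pm|\eta'|^2$.

A *classical ray* is a curve parametrized by $t$ with the following properties.

- Off the interface it is a null bicharacteristic.
- Near the interface, $(x,y,\eta)$ is locally Lipschitz and $\eta\ne0$.
- At almost every time spent on the interface, $r_\pm=0$ and $(\dot y,\dot\eta)=H_{r_\pm}/\partial_\tau r_\pm$ for one of the two signs.

Such rays reflect and refract by Snell's law, and at critical incidence they may glide along the interface.

**Theorem 1.** In (a)–(c), assume that $\varphi\ge0$ and that $\{\varphi>0\}$ is connected.

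**(a)** Let $u$ be moderate on an open subset of $\mathbb R^{1+d}$, with $(P_\varepsilon u_\varepsilon)\in\mathcal G^\infty$. Every point of $\mathrm{WF}_g(u)$ off the interface lies on an inextendible classical ray whose part off the interface is contained in $\mathrm{WF}_g(u)$. The same holds for every point over the interface of the tangential wave front set $W(u)$ defined in §2.

**(b)** Fix $o\notin S$. Let $P_\varepsilon u_\varepsilon=0$, $u_\varepsilon(0)=0$ and $\rho_\varepsilon\partial_tu_\varepsilon(0)=\varphi_\varepsilon(\cdot-o)$. Let $u^0$ be the corresponding fundamental solution of the unregularized transmission problem. Let $\mathcal C$ be the union of the classical rays issuing from $(0,o)$. Then, for $t>0$ and off the interface,
$$\mathrm{WF}(u^0)\subset \mathrm{WF}_g(u)\subset\mathcal C .$$

**(c)** Suppose that $S$ is a hyperplane and that $\rho_\pm,\kappa_\pm$ are constant. If $d=1$, suppose also that $\rho_-\kappa_-\ne\rho_+\kappa_+$. Then both inclusions in (b) are equalities.

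**(d)** For the medium in (c) with $d\ge2$, let $\varphi$ instead be even with vanishing second moments. Suppose that $\rho_\varepsilon,\kappa_\varepsilon$ are positive, as they are for small jumps. Then there is a solution for which $W(u)$ contains points on no classical ray.

Vanishing moments are the defining feature of the mollifiers in Colombeau's embedding. Part (d) shows that they can create interface waves absent from the classical problem.

We derive Theorem 1 from two general results. Theorem 2 covers arbitrary bounded layering, and to my knowledge it is new even for ordinary $H^1$ solutions. Theorem 3 covers anisotropic, time-dependent transition layers with arbitrary smooth profiles.

As in [V], our rays may glide at every glancing point. We do not prove the refinement of [MS] that excludes gliding at diffractive points, and we do not claim equality in (b) for all media.

The use of microlocal energy estimates to obtain a differential inclusion goes back to Ivrii [I] and Wakabayashi [W], for smooth symmetric systems. Limit sets of coefficients appear in [HK, Example 2]. The main additional steps here are a concentration argument that uses no regularity in $x$ (Proposition 5), and a non-concentration lemma valid for every ratio of wavelength to layer width (Lemma 8).

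## 2. The general theorems

### Setting

Write $z=(x,y)\in\Omega\subset\mathbb R^k\times\mathbb R^m$, where $\Omega$ is open, $k\ge0$ and $y=(t,y')$. The dual variables are $\zeta=(\xi,\eta)$ and $\eta=(\tau,\eta')$. We write $q=(x,y,\eta)$, always with $\eta\neq0$. With $D=-i\partial$, consider
$$P_\varepsilon=\sum_{\alpha,\beta} D_\alpha\, g_\varepsilon^{\alpha\beta}(z)D_\beta .$$
The matrices $g_\varepsilon$ are real, symmetric, measurable in $x$ and smooth in $y$. We assume, locally uniformly in $z$ and uniformly in $\varepsilon$:

- **(H1)** $\partial_y^\gamma g_\varepsilon$ is bounded for each multi-index $\gamma$, including $\gamma=0$.
- **(H2)** $g_\varepsilon^{tt}\le-c<0$, and the $(x,y')$ block of $g_\varepsilon$ is at least $cI$.

We treat two kinds of solutions together.

- **(G)** The nets $g_\varepsilon,u_\varepsilon$ are moderate, and $(P_\varepsilon u_\varepsilon)\in\mathcal G^\infty$.
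- **(D)** Nothing depends on $\varepsilon$, $u\in H^1_{\rm loc}$, and $Pu\in C^\infty$.

The *tangential wave front set* $W=W(u)$ is defined like $\mathrm{WF}_g$, using the Fourier transform in $y$ only. Thus $(z_0,\eta_0)\notin W$ if, for some $\psi$, $\Gamma\ni\eta_0$ and $N$, and for every $l$,
$$\|\mathcal F_y(\psi u_\varepsilon)(\cdot,\eta)\|_{H^1(\mathbb R^k_x)}\le C_l\,\varepsilon^{-N}\langle\eta\rangle^{-l}\qquad(\eta\in\Gamma,\ \varepsilon<\varepsilon_l).\tag{1}$$
The set $W$ is closed. For $k=0$ it is $\mathrm{WF}_g(u)$ in case (G) and $\mathrm{WF}(u)$ in case (D).

### Admissible velocities

A *jet* $j$ is a value of $(g,\partial_yg)$. Complete the square in the principal symbol:
$$p=g(\zeta,\zeta)=\langle a(\xi+\beta),\xi+\beta\rangle-r,\qquad a=g^{xx},\quad\beta=a^{-1}g^{xy}\eta .$$
Here $r$ is a quadratic form in $\eta$. Introduce the real symmetric matrix
$$\ell=\begin{pmatrix}-r&(\xi+\beta)^T\\ \xi+\beta&-a^{-1}\end{pmatrix}=B\cdot\xi+M,$$
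where the matrices $B$ are constant and $M$ is independent of $\xi$. For $e=(e_0,e')\in\mathbb C^{1+k}$ put
$$\Lambda(j,\eta;e)=\langle a^{-1}e',e'\rangle-r|e_0|^2,$$
$$X(j,\eta;e)=\big(\langle Be,e\rangle,\ \langle\partial_\eta M\,e,e\rangle,\ -\langle\partial_yM\,e,e\rangle\big).$$
We regard $X$ as a vector in $(x,y,\eta)$-space and write $X^t$ for its $t$-component.

The function $e'\mapsto\langle\ell(1,e'),(1,e')\rangle$ is stationary at $e'=a(\xi+\beta)$, with value $p$. Consequently,
$$e=(1,a(\xi+\beta))\quad\Longrightarrow\quad\Lambda=p,\qquad X=(\partial_\xi p,\partial_\eta p,-\partial_yp).\tag{2}$$
By (H2), $p-\tau\partial_\tau p\ge c|\zeta|^2$. Use (2), homogeneity and continuity in $e$, and split $e$ into real and imaginary parts. This gives, locally uniformly in $q$,
$$\Lambda-\tau X^t\ge c|e|^2.\tag{3}$$

Let $\mathbb S$ be the unit sphere of $\mathbb C^{1+k}$. For a compact set $\mathcal J$ of jets, define
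$$\mathcal H(\mathcal J,\eta)=\left\{\frac{\int X\,d\mu}{\int X^t\,d\mu}\ :\ \mu\text{ a probability measure on }\mathcal J\times\mathbb S,\ \int\Lambda\,d\mu=0\right\}.$$
These are averages of Hamilton vectors over states that are characteristic on average.

By (3), each such measure satisfies $-\tau\int X^td\mu\ge c$. Hence $\mathcal H$ is compact, convex and locally bounded, and it is empty if $\tau=0$. By weak compactness of measures, it has closed graph whenever $\mathcal J$ varies with closed graph in a bounded set. By scaling, its elements satisfy
$$|\dot z|\le C,\qquad|\dot\eta|\le C|\eta|.\tag{4}$$

Let $j_\varepsilon=(g_\varepsilon,\partial_yg_\varepsilon)$. Let $\mathcal J(z)$ be the set of limit points of $j_\varepsilon(z')$ as $\varepsilon\to0$ and $z'\to z$. A curve is *inextendible* if its base point leaves every compact subset of $\Omega$ in both time directions.

**Theorem 2.** Assume (H1), (H2), and either (G) or (D). Through each point of $W$ passes an inextendible locally Lipschitz curve $q(t)$, contained in $W$, with
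$$\dot q(t)\in\mathcal H\big(\mathcal J(z(t)),\eta(t)\big)\quad\text{for almost every }t.$$
Moreover, $\mathcal H(\mathcal J(z),\eta)\neq\emptyset$ at every point of $W$.

For smooth $g$ and $k=0$, this is Hörmander's propagation theorem for wave operators.

For a rough example, take $P=\rho(x,y')\partial_t^2-\Delta$ with $\rho$ only measurable in $x$. Then $\tau$ is conserved. Normalizing $\tau=-1$, the inclusion gives
$$\bar\rho\,\dot y'=\eta',\qquad2\bar\rho\,\dot\eta'=\overline{\nabla_{y'}\rho},\qquad\bar\rho^{\,2}|\dot x|^2\le\bar\rho-|\eta'|^2 ,$$
where the bars denote a common average of limiting values at $z(t)$. If $\rho$ and $\nabla_{y'}\rho$ are continuous, the bars disappear. The tangential Hamilton equations then hold exactly, although there is no Hamilton equation for $\xi$.

### Thin layers

Now let $k=1$, and assume
$$g_\varepsilon(x,y)=G(x/\varepsilon,x,y,\varepsilon).\tag{L}$$
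Here $G(s,x,y,\varepsilon)$ is smooth up to $\varepsilon=0$, satisfies (H2), and is independent of $s$ on each of $s\ge R$ and $s\le-R$. Condition (H1) follows. Let $p_\pm,a_\pm,r_\pm$ be the quantities belonging to $g_\pm(z)=G(\pm R,z,0)$.

At an interface point $q=(0,y,\eta)$, let $j(s,y)$ and $r(s,q)$ belong to the *profile* $G(s,0,y,0)$. If $r_-(q)\le0$, put $I_-(q)=\emptyset$. Otherwise let $I_-(q)$ be the largest interval $(-\infty,s^*)$, with $s^*\le\infty$, on which $r(\cdot,q)$ has either no zero or just one zero, which is simple. Define $I_+(q)$ in the same way from $+\infty$. Put
$$K(q)=[-R,R]\setminus(I_-(q)\cup I_+(q)),\qquad\mathcal T(q)=\mathcal H\big(\{j(s,y):s\in K(q)\},\eta\big).$$
The set $K(q)$ contains the parts of the layer that can trap a wave.

If $s\in I_-(q)$, choose $s'>s$ in $I_-(q)$ with $r(s',q)\ne0$. The pattern of zeros on $(-\infty,s']$ is stable under small changes of $q$. The same applies to $I_+$. Hence $K$, and therefore $\mathcal T$, has closed graph.

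**Theorem 3.** Assume (G) and (L). Through each point of $\mathrm{WF}_g(u)$ over $x\ne0$, and each point of $W$ over $x=0$, passes an inextendible locally Lipschitz curve $q(t)$ in $W$ such that:

1. wherever $\pm x>0$, it is the projection of a null bicharacteristic of $p_\pm$ contained in $\mathrm{WF}_g(u)$;
2. $\dot q(t)\in\mathcal T(q(t))$ for almost every $t$ with $x(t)=0$.

## 3. Concentration at a point of the wave front set

### Semiclassical reduction

A *scale* is a sequence of pairs $(\varepsilon,h)\to(0,0)$ with $\varepsilon^C\le h\le\varepsilon^{1/C}$ for some $C$. A family of functions is *negligible* if its $L^2$ norm is $O(h^\infty)$ along every scale.

Let $\mathbf S$ be the class of symbols $b(x,y,\eta)$ that are measurable in $x$ and have all $(y,\eta)$-derivatives bounded. Let $\operatorname{Op}$ be the semiclassical Weyl quantization in $y$, with $x$ as a parameter. We use the following standard facts [Z, Chapters 4–5].

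- Hermitian symbols give self-adjoint operators.
- The composition expansion, truncated before order $l$, has remainder $O(h^l)$ in operator norm.
- $\|\operatorname{Op}(b)\|\le C\sup|b|+O(h^{1/2})$.

The remainders are controlled by finitely many seminorms of the symbols.

Put $w=g^{xx}hD_xu+g^{xy}hD_yu$ and $U=(u,w)$, suppressing $\varepsilon$. The equation and the definition of $w$ become
$$hD_x\cdot w+hD_y\cdot(g^{yx}a^{-1}w)-hD_y\cdot(g^{yx}a^{-1}g^{xy}-g^{yy})hD_yu=h^2Pu,$$
$$hD_xu+a^{-1}g^{xy}hD_yu-a^{-1}w=0 .$$
This system has principal symbol $\ell$. No coefficient is differentiated in $x$.

Fix $q_0=(x_0,y_0,\eta_0)$. Multiply $U$ by a cutoff equal to 1 near $(x_0,y_0)$, and the tangential symbols by a cutoff equal to 1 near $q_0$. We keep the same notation. We obtain an operator
$$L=B\cdot hD_x+\operatorname{Op}(M+hM'),$$
with $M,M'$ bounded in $\mathbf S$ and $M$ real symmetric. For $\chi$ supported near $q_0$, the family $\operatorname{Op}(\chi)LU$ is negligible, because $Pu$ is regular and $\eta_0\ne0$. Along each scale, $\|U\|$ is bounded by a power of $1/h$.

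**Lemma 4.** Let $\chi\in C_c^\infty$ be supported near $q_0$.

1. If $\operatorname{supp}\chi\cap W=\emptyset$, then $\operatorname{Op}(\chi)U$ is negligible.
2. If $q_0\in W$ and $\chi=1$ near $q_0$, then $\|\operatorname{Op}(\chi)U\|\ge h^A$ along some scale, for some $A$.

*Proof.* For part 1, let $\psi,\Gamma$ be as in (1) and let $\theta\in C_c^\infty(\Gamma)$. By Plancherel's theorem, $\theta(hD_y)\psi u$ is $O(\varepsilon^{-N}h^l)$ in $H^1$ for every $l$. A partition of unity and the composition expansion give the assertion.

For part 2, suppose that the conclusion fails. Subsequences of scales are scales, so $\operatorname{Op}(\chi)U$ is negligible. Choose cutoffs $\psi(z)$ and $\theta(\eta)$, equal to 1 near $(x_0,y_0)$ and $\eta_0$, whose product is supported in the interior of $\{\chi=1\}$. Then $\theta(hD_y)\psi u$ is negligible. By the second equation of the system, so is its $x$-gradient.

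Let $\mathcal N_\varepsilon(\eta)$ be the left side of (1). For some $N$, its supremum and its Lipschitz constant are $O(\varepsilon^{-N})$. Take a narrow cone $\Gamma$ about $\eta_0$, and any sequence $\varepsilon\to0$, $\eta\in\Gamma$ with
$$\varepsilon^{-1/C}\le|\eta|\le\varepsilon^{-C}.$$
Use the scale $h=|\eta_0|/|\eta|$. The $L^2$ norm of $\mathcal N_\varepsilon$ on the unit ball about $\eta$ is $O(h^\infty)$. The Lipschitz bound then gives $\mathcal N_\varepsilon(\eta)=O(h^\infty)$.

In case (D), we may take $\varepsilon=1/|\eta|$, and this proves (1). In case (G), fix $l$.

- For $|\eta|\le\varepsilon^{-1/l}$, we have $\langle\eta\rangle^l\mathcal N_\varepsilon=O(\varepsilon^{-N-1})$.
- Moderateness gives $\langle\eta\rangle^{l+1}\mathcal N_\varepsilon=O(\varepsilon^{-N_l})$. Hence $\langle\eta\rangle^l\mathcal N_\varepsilon=O(1)$ for $|\eta|\ge\varepsilon^{-N_l}$.
- The intermediate range was treated above.

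Thus (1) holds with $N+1$, contradicting $q_0\in W$. ∎

With $k=0$, this lemma also shows that $\mathrm{WF}_g$ inherits coordinate invariance from the semiclassical calculus.

### The concentrating sequence

**Proposition 5.** Let $f(q)$ be real and smooth. Let $\omega_\varepsilon(x)$ be real and uniformly Lipschitz, converging uniformly to $\omega$. Suppose that $(f+\omega)|_W$ has a local maximum at $q_0\in W$. Then there are $\varepsilon_n,h_n\to0$, $\lambda_n\to\infty$ and $V_n\in L^2(\mathbb R^{k+m};\mathbb C^{1+k})$ with the following properties.

**(a)** $\|V_n\|=1$, $V_n$ is supported in $|x-x_0|\le1/n$, and $\lambda_n(\varepsilon_n+h_n)\to0$.

**(b)** For every bounded sequence $b_n$ in $\mathbf S$,
$$\|(\operatorname{Op}(b_n)-b_n(x,y_0,\eta_0))V_n\|\to0 .$$

**(c)** Let $Y_n(x)$ be the real symmetric matrix defined by
$$\langle Y_ne,e\rangle=\big(df(q_0)+d\omega_{\varepsilon_n}(x)\big)\cdot X(j_{\varepsilon_n}(x,y_0),\eta_0;e).$$
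Then
$$\|(B\cdot h_nD_x+\operatorname{Op}(M)+ih_n\lambda_nY_n)V_n\|=o(h_n\lambda_n).$$

**(d)** Suppose we are also given a bounded family $\Pi$ of row symbols in $\mathbf S$, such that $\operatorname{Op}(\chi)\operatorname{Op}(\Pi)U$ is negligible for all $\chi$ supported in a fixed neighbourhood of $q_0$. Then we can arrange that $\|\operatorname{Op}(\Pi)V_n\|\to0$.

*Proof.* Subtract a constant and $|q-q_0|^2$ from $f$. This leaves $df(q_0)$ unchanged. We may thus assume that $\Psi=f+\omega$ vanishes at $q_0$ and is negative at the other nearby points of $W$. We may also assume that $f$ has compact support and that the $\omega_\varepsilon$ are uniformly bounded.

Fix a small $\delta>0$. Choose $\chi$ supported in the $\delta$-ball about $q_0$ and equal to 1 near $q_0$, and put $Q=\operatorname{Op}(\chi)$. By compactness, there is $\gamma>0$ with $\Psi<-4\gamma$ on $W\cap\operatorname{supp}d\chi$.

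Choose $\chi_1$ equal to 1 near $q_0$ and supported in the interior of $\{\chi=1,\ \Psi>-\gamma\}$. By Lemma 4, there are a scale and an $A>0$ such that
$$\|\operatorname{Op}(\chi_1)U\|\ge h^A,\qquad\|U\|\le h^{-A}.$$
We work along this scale, and put
$$\lambda=\frac{2A+3}{\gamma}\log\frac1h,\qquad E_\pm=\operatorname{Op}\big(e^{\pm\lambda(f+\omega_\varepsilon)}\big),\qquad V=E_+QU .$$

Every seminorm of the symbols of $E_\pm$ is $O(h^{-C})$, with a single exponent $C$. Therefore composition expansions involving $E_\pm$ are valid to any prescribed power of $h$. Each derivative of an exponential costs only a power of $\lambda$.

In particular, $E_\pm E_\mp=I+O(h\lambda^2)$. So $E_+$ is invertible for small $h$, with $E_+^{-1}=E_-(I+O(h\lambda^2))$. The same expansions give
$$[L,E_+]E_+^{-1}=-ih\lambda\operatorname{Op}(Y)+O(h),\qquad\|\operatorname{Op}(\chi_1)E_+^{-1}\|\le e^{2\gamma\lambda},\tag{5}$$
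where
$$Y=B\cdot\partial_x(f+\omega_\varepsilon)+\partial_\eta M\cdot\partial_yf-\partial_yM\cdot\partial_\eta f .$$
Since $\operatorname{Op}(\chi_1)(I-Q)=O(h^\infty)$, the second estimate in (5) yields
$$\|V\|\ge\tfrac12h^Ae^{-2\gamma\lambda}.$$

The symbol expansion of $[L,Q]$ is supported in $\operatorname{supp}d\chi$. Split it into a part supported in $\{\Psi<-4\gamma\}$ and a part supported off $W$. By Lemma 4, the second part contributes $O(h^\infty)$, even after $E_+$ is applied. So, for small $h$,
$$\|E_+[L,Q]U\|+\|E_+QLU\|\le h^{-A}e^{-3\gamma\lambda}\le2h^3\|V\|.$$
Now use $LV=[L,E_+]QU+E_+[L,Q]U+E_+QLU$ and (5) to obtain
$$\|(B\cdot hD_x+\operatorname{Op}(M)+ih\lambda\operatorname{Op}(Y))V\|\le C_\delta h\|V\|.\tag{6}$$
The same computation with $\operatorname{Op}(\Pi)$ in place of $L$ gives $\|\operatorname{Op}(\Pi)V\|=O(h\lambda)\|V\|$.

Finally, take $0\le\chi_2\le1$, equal to 1 near $\operatorname{supp}\chi$ and supported in the $2\delta$-ball. Then $V=\operatorname{Op}(\chi_2)V+O(h^\infty)\|V\|$. Hence, for a fixed seminorm $|\cdot|_*$ of $\mathbf S$,
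$$\|(\operatorname{Op}(b)-b(x,y_0,\eta_0))V\|\le(C\delta+o(1))\,|b|_*\|V\|,$$
uniformly in $b$, with $C$ independent of $\delta$.

For $\delta=1/n$, choose a term so far along the corresponding scale that this $o(1)$, the ratio $\|\operatorname{Op}(\Pi)V\|/\|V\|$, and the numbers $C_\delta/\lambda$, $1/\lambda$ and $\lambda(\varepsilon+h)$ are all below $1/n$. Normalize $V$. This gives (a), (b) and (d). Applying (b) to $Y$ in (6) gives (c). ∎

Two identities follow. First, pair the expression in (c) with $V_n$ and take the imaginary part. Since $B\cdot hD_x+\operatorname{Op}(M)$ is self-adjoint on its maximal domain,
$$\int\langle Y_nV_n,V_n\rangle\,dz\to0.\tag{7}$$
Second, pair it with $JV_n$, where $J=\operatorname{diag}(1,-I_k)$, and take the real part. The matrices $JB$ are antisymmetric, and near $q_0$ the symmetric part of $JM$ is $\operatorname{diag}(-r,a^{-1})$. Using (b) and $h_n\lambda_n\to0$, we get
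$$\int\Lambda\big(j_{\varepsilon_n}(x,y_0),\eta_0;V_n(z)\big)\,dz\to0.\tag{8}$$

## 4. Proof of Theorem 2

We use a standard viability lemma (compare [CLSW, Chapter 4]) and include its proof.

**Lemma 6.** Let $\Sigma$ be a locally closed subset of a Euclidean space. Let $F$ be a locally bounded set-valued map on $\Sigma$ with closed graph and convex values. Suppose that, whenever a smooth function $f$ has a local maximum on $\Sigma$ at $q$, some $v\in F(q)$ satisfies $df(q)\cdot v\le0$. Then from each point of $\Sigma$ there starts, forward in time, a Lipschitz curve in $\Sigma$ with $\dot q\in F(q)$ almost everywhere.

*Proof.* Construct a polygon with time step $\delta$, starting at the given point. Given the vertex $q_i$, let $q_i^*$ be a nearest point of $\Sigma$. Apply the hypothesis to $-|q-q_i|^2$. It gives $v_i\in F(q_i^*)$ with $(q_i-q_i^*)\cdot v_i\le0$. Put $q_{i+1}=q_i+\delta v_i$. Then
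$$\operatorname{dist}(q_{i+1},\Sigma)^2\le\operatorname{dist}(q_i,\Sigma)^2+C\delta^2 .$$
On a short fixed time interval, the polygons are uniformly Lipschitz and stay within $O(\sqrt\delta)$ of $\Sigma$. A subsequence converges uniformly to a curve in $\Sigma$, and the derivatives converge weakly. Mazur's lemma, convexity and the closed graph property give the inclusion. ∎

Suppose that $f|_W$ has a local maximum at $q_0=(z_0,\eta_0)$. Apply Proposition 5 with $\omega_\varepsilon=0$. Push the probability measure $|V_n|^2dz$ forward by
$$z\mapsto\big(j_{\varepsilon_n}(x,y_0),\ V_n(z)/|V_n(z)|\big).$$
By (a), a subsequence converges to a probability measure $\mu$ on $\mathcal J(z_0)\times\mathbb S$. By (8) and (7),
$$\int\Lambda\,d\mu=0,\qquad df(q_0)\cdot\int X\,d\mu=0 .$$
Thus some $v\in\mathcal H(\mathcal J(z_0),\eta_0)$ satisfies $df(q_0)\cdot v=0$.

Taking $f=0$ shows that this set is nonempty at every point of $W$. Lemma 6, applied to $\mathcal H$ and to $-\mathcal H$, gives local curves in both time directions.

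Take a maximal such curve. If its base point accumulated in $\Omega$ at a finite endpoint, then (4) would make the curve converge to a point of $W$ with $\eta\ne0$. It could then be continued. So it is inextendible. ∎

## 5. Proof of Theorem 3

In $\pm x>0$, apply Theorem 2 with $k=0$. It shows that $\mathrm{WF}_g(u)$ lies in $\{p_\pm=0\}$ and is invariant under the Hamilton flow. In particular, it contains no covector with $\eta=0$ there. We claim that
$$\text{over }x\ne0,\quad W\text{ is the image of }\mathrm{WF}_g(u)\text{ under }(z,\xi,\eta)\mapsto(z,\eta).\tag{9}$$
Indeed, (1) implies the estimate defining $\mathrm{WF}_g$ near every $(\xi,\eta_0)$. Conversely, suppose that all directions $(\xi,\eta_0)$ are regular at $z_0$. Together with the regular directions $(\pm1,0)$, they form a compact set of directions. Thus one cutoff and one $N$ give rapid decrease on $\mathbb R\times\Gamma$, for some cone $\Gamma$ about $\eta_0$, as in [HK, Lemma 6]. Plancherel's theorem in $x$ gives (1).

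Now fix $q_0=(0,y_0,\eta_0)\in W$. By Theorem 2, $\tau_0\ne0$. Near $q_0$, the system solved for $hD_xU$ has principal matrix
$$\mathcal A=-BM=\begin{pmatrix}-\beta&1/a\\ r&-\beta\end{pmatrix}.$$
Call the side $\pm$ *hyperbolic* if $r_\pm(q_0)>0$. On such a side, $\mathcal A$ has the simple real eigenvalues $-\beta\pm\sqrt{r/a}$. These are the roots $\xi$ of $p=0$, and the eigenvectors are those in (2).

One root, $\xi^{\rm in}$, belongs to a bicharacteristic that arrives at $q_0$ from that side as $t$ increases. The other, $\xi^{\rm out}$, belongs to one that leaves.

### The outgoing condition

The next lemma is the usual decoupling argument [T], carried up to the edge of the layer.

**Lemma 7.** Suppose that the side $\pm$ is hyperbolic and that its incoming bicharacteristic misses $\mathrm{WF}_g(u)$ near $q_0$. Then there is a row symbol $\pi=\pi_0+O(h)$, where $\ker\pi_0$ is the outgoing eigenspace near $q_0$, such that $\mathbf 1_{\{\pm x>R\varepsilon\}}\pi$ satisfies the hypothesis of Proposition 5(d).

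*Proof.* Consider the minus side. In $x<-R\varepsilon$ the coefficients equal $G(-R,z,\varepsilon)$. This family is smooth in $(z,\varepsilon)$ on a full neighbourhood of the interface, and we construct all symbols from it.

Let $\pi_0$ be a smooth left eigenvector of $\mathcal A$ for $\xi^{\rm in}$. We seek a row $\pi\sim\sum_{l\ge0} h^l\pi_l$ and a scalar $\Xi\sim\xi^{\rm in}+\sum_{l\ge1}h^l\Xi_l$ such that, near $q_0$,
$$hD_x\pi+\pi\#(\mathcal A-hBM')-\Xi\#\pi=O(h^\infty).$$
Here $\#$ denotes composition of symbols. At order $l$, this equation prescribes $\pi_l(\mathcal A-\xi^{\rm in})-\Xi_l\pi_0$. It is solvable because the eigenvalue is simple. After Borel summation and a cutoff, $u^{\rm in}=\operatorname{Op}(\pi)U$ satisfies
$$(hD_x-\operatorname{Op}\Xi)\,u^{\rm in}=O(h^\infty)\tag{10}$$
microlocally near $q_0$, in $x<-R\varepsilon$.

Choose a point $(q_1,\xi_1)$ on the incoming bicharacteristic, with $q_1$ close to $q_0$ and $x_1<0$. Then $u^{\rm in}$ is negligible microlocally near $q_1$. For frequencies $\xi$ near $\xi_1$, this follows from Lemma 4 with $k=0$. For all other $\xi$, it follows from the ellipticity of (10), which also holds as $|\xi|\to\infty$.

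Transport a small cutoff about $q_1$ from $x=x_1$ along the Hamilton flow of $\xi-\xi^{\rm in}$, and solve the successive lower-order transport equations. This gives a tangential operator $Q_1(x)$ that commutes with the operator in (10) modulo $O(h^\infty)$. Since $\xi^{\rm in}$ is real,
$$\|\partial_x(Q_1u^{\rm in})\|_{L^2_y}\le C\|Q_1u^{\rm in}\|_{L^2_y}$$
up to a negligible error. Apply Gronwall's inequality and average over starting points near $x_1$. It follows that $Q_1u^{\rm in}$ is negligible on $x_1<x<-R\varepsilon$.

The flow depends continuously on $\varepsilon$. So, for all small $\varepsilon$, the operator $Q_1$ is elliptic on a fixed neighbourhood of $q_0$. This proves the lemma. ∎

### Where energy can concentrate in the layer

For a sequence from Proposition 5, put $Z_n(s,y)=\varepsilon_n^{1/2}V_n(\varepsilon_ns,y)$, with components $Z_n^0,Z_n^1$. Then $\|Z_n\|=1$. Pass to a subsequence such that $\|Z_n^i(s,\cdot)\|^2ds$ converges vaguely to a finite measure $m_i$ on $\mathbb R$, for $i=0,1$.

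**Lemma 8.** The measures $m_0$ and $m_1$ vanish on $I_-(q_0)\cup I_+(q_0)$.

*Proof.* Put $\nu_n=\varepsilon_n/h_n$. By Proposition 5(c), and because $\varepsilon_n\lambda_n\to0$,
$$\partial_sZ_n=i\nu_n\operatorname{Op}(\mathcal A)Z_n+o(1)\quad\text{in }L^2(ds\,dy).\tag{11}$$
We make no assumption on the size of $\nu_n$.

Let $\mathcal D=\operatorname{diag}(ar,1)$, cut off near $q_0$. The matrix $\mathcal D\mathcal A$ is symmetric. Therefore
$$\nu_n\big(\operatorname{Op}(\mathcal D)\operatorname{Op}(\mathcal A)-\operatorname{Op}(\mathcal A)^*\operatorname{Op}(\mathcal D)\big)=O(\nu_nh_n)=O(\varepsilon_n).$$
With inner products taken in $L^2_y$, (11) now gives
$$\frac d{ds}\langle\operatorname{Op}(\mathcal D)Z_n,Z_n\rangle=\langle\operatorname{Op}(\partial_s\mathcal D)Z_n,Z_n\rangle+o(1)\quad\text{in }L^1(ds).$$
By (L), both $\mathcal D$ and $\partial_s\mathcal D$ are bounded in $\mathbf S$. Let $\vartheta(s)=(ar)(s,q_0)$ be computed from the profile. Passing to the limit by Proposition 5(b), we obtain
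$$\mathcal E'=\vartheta'm_0,\qquad\text{where }\mathcal E=\vartheta m_0+m_1.\tag{12}$$
Thus the finite measure $\mathcal E$ is a function of bounded variation. It is constant for $s<-R$, so it vanishes there.

Assume that $I_-\ne\emptyset$. Let $s_0$ be the first zero of $\vartheta$, or $+\infty$ if there is none. On $(-\infty,s_0)$ we have $0\le\vartheta m_0\le\mathcal E$, and hence $|\mathcal E'|\le|\vartheta'/\vartheta|\,\mathcal E$. Gronwall's inequality gives $m_0=m_1=0$ on this interval.

It remains to treat the case $s_0\in I_-$. Then $\vartheta'(s_0)\neq0$, and $\vartheta<0$ on $I_-\cap(s_0,\infty)$. After passing to a further subsequence, there are two possibilities.

*The sequence $\nu_n$ is bounded.* By (11), $\|\partial_sZ_n(s)\|\le C\|Z_n(s)\|$ up to an error tending to zero in $L^2(ds)$. We already know that $Z_n\to0$ in $L^2$ on some interval. By Gronwall's inequality, the same holds on every bounded interval.

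*The sequence $\nu_n$ tends to infinity.* By (11),
$$\frac1{i\nu_n}\frac d{ds}\langle Z_n^0,Z_n^1\rangle=\langle\operatorname{Op}(1/a)Z_n^1,Z_n^1\rangle-\langle\operatorname{Op}(r)Z_n^0,Z_n^0\rangle+o(1).$$
The left side tends to zero as a distribution, so $m_1=\vartheta m_0$. Both measures are nonnegative, so both vanish where $\vartheta<0$. The function $\mathcal E$ therefore vanishes almost everywhere on $I_-$. By (12), $\vartheta'(s_0)m_0(\{s_0\})=0$. Hence $m_0=0$, and then $m_1=0$, on all of $I_-$.

The proof for $I_+$ is the same. ∎

### Construction of the curves

To distinguish incoming from outgoing rays, add the coordinate $\sigma=x\,\partial_\xi p_\pm$. This is the compression of the cotangent bundle used in [MS, V]. For $x\ne0$, the map $(z,\zeta)\mapsto(q,\sigma)$ is a diffeomorphism.

Let $\widetilde W$ consist of the image of $\mathrm{WF}_g(u)$ over $x\ne0$, together with the points $(q,0)$ with $q\in W$ and $x=0$. On the characteristic set,
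$$|\sigma|=2|x|\sqrt{a_\pm r_\pm}.\tag{13}$$
By (9) and (13), $\widetilde W$ is closed in the region $z\in\Omega$, $\eta\ne0$.

Let $\tilde v$ be the image of $H_{p_\pm}/\partial_\tau p_\pm$ in these coordinates. It is a continuous function on $\{p_\pm=0,\ \pm x\ge0\}$. Define a set-valued map on $\widetilde W$ by $F=\{\tilde v\}$ over $x\ne0$, and by
$$F(q,0)=\operatorname{conv}\Big((\mathcal T(q)\times\{0\})\ \cup\ \{\tilde v(q,\xi,\pm):p_\pm(q,\xi)=0\}\Big)$$
over $x=0$. This map is locally bounded and has closed graph and convex values.

**Every curve in $\widetilde W$ with velocity in $F$ has properties 1 and 2.** Property 1 is immediate. For property 2, note that $\sigma=0$ whenever $x=0$. Hence $\dot\sigma=0$ at almost every such time.

At $x=0$, the $\sigma$-component of $\tilde v$ is $(\partial_\xi p_\pm)^2/\partial_\tau p_\pm$. By (3), it has the strict sign $-\operatorname{sgn}\tau$ at every simple root $\xi$, on either side. So simple roots have weight zero in any convex combination with $\dot\sigma=0$.

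At a double root we have $r_\pm(q)=0$, so $\pm R\in K(q)$. By (2), $\tilde v$ then belongs to $\mathcal T(q)\times\{0\}$. This proves property 2.

It remains to verify the hypothesis of Lemma 6. We do so for $-F$; reversing time gives it for $F$. Let $\tilde f$ have a local maximum on $\widetilde W$ at some point. We need an element of $F$ at that point on which $d\tilde f\ge0$.

Off the interface, this follows from invariance under the flow. So let the point be $(q_0,0)$. If an incoming bicharacteristic on a hyperbolic side lies in $\mathrm{WF}_g(u)$, its terminal velocity has the required property. We may therefore assume that Lemma 7 applies on every hyperbolic side.

**Choice of weight.** Put $f(q)=\tilde f(q,0)$ and
$$\omega_\varepsilon(x)=-\sum_\pm\alpha_\pm\max(\pm x-R\varepsilon,0).$$
Here $\alpha_\pm=\alpha$, a large constant, on hyperbolic sides, and $\alpha_\pm=\delta>0$ on the other sides. By (9) and (13), nearby points $q\in W$ with $\pm x>0$ satisfy
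$$f(q)\le f(q_0)+C|x|\sqrt{r_\pm(q)} .$$
Fix $\alpha$ large. Then, for every $\delta>0$, the function $(f+\omega)|_W$ has a local maximum at $q_0$.

On a hyperbolic side, let $v_\pm$ be the outgoing velocity in $q$-space, normalized by $\dot t=1$. Its $x$-component satisfies $\pm v_\pm^x>0$. Increase $\alpha$ so that
$$df(q_0)\cdot v_\pm-\alpha|v_\pm^x|\le-1.\tag{14}$$

**The limiting measures.** Apply Proposition 5, taking for $\Pi$ the sum of the symbols supplied by Lemma 7. Split $|V_n|^2dz$ into its restrictions to $x<-R\varepsilon_n$, to $|x|\le R\varepsilon_n$, and to $x>R\varepsilon_n$. Push each forward by $(s,V_n/|V_n|)$, where $s$ is $x/\varepsilon_n$ truncated to $[-R,R]$. A subsequence gives measures $\mu_-,\mu_0,\mu_+$ on $[-R,R]\times\mathbb S$, of total mass 1. By (L), the jets in (7) and (8) can be replaced in the limit by $j(s,y_0)$.

On a hyperbolic side, Proposition 5(b) and (d) show that $\mu_\pm$ is carried by the outgoing eigenspace. On that eigenspace, $\Lambda=0$ and $X=X^tv_\pm$.

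Let $\mu'$ be the sum of $\mu_0$ and of the measures $\mu_\pm$ of the non-hyperbolic sides. By (8),
$$\int\Lambda\,d\mu'=0.\tag{15}$$

We claim that $\mu'$ is carried by $K(q_0)\times\mathbb S$. For $\mu_0$ this is Lemma 8. Suppose, for instance, that the plus side is not hyperbolic. Then $R\in K(q_0)$ unless $I_-=\mathbb R$ and $r_+(q_0)<0$. In that exceptional case, $\mu_0=0$ and $\mu'=\mu_+$. Since $\Lambda$ is then positive definite at $s=R$, (15) gives $\mu'=0$. This proves the claim.

**Conclusion.** Put $\varsigma=-\operatorname{sgn}\tau_0$. By (3), $\varsigma X^t\ge c>0$ on unit outgoing vectors. Pass to the limit in (7), multiply by $\varsigma$, and use (14). Writing $|\mu'|$ for total mass, we obtain
$$\varsigma\;df(q_0)\cdot\int X\,d\mu'\ \ge\ c\,(1-|\mu'|)-C\delta,\tag{16}$$
with $c,C$ independent of $\delta$.

Let $\delta\to0$ and take a weak limit of the measures $\mu'$. The limit, again written $\mu'$, is carried by $K(q_0)\times\mathbb S$. It satisfies (15), and it satisfies (16) with $\delta=0$. The latter inequality shows that $\mu'\neq0$. By (3) and (15), $\varsigma\int X^td\mu'>0$. Hence
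$$v=\frac{\int X\,d\mu'}{\int X^t\,d\mu'}\in\mathcal T(q_0),\qquad d\tilde f\cdot(v,0)=df(q_0)\cdot v\ge0 .$$

Lemma 6 now applies in both time directions. Maximal curves are inextendible, by (4) and (13), as in §4. ∎

## 6. Proof of Theorem 1

### Part (a)

We first check (L). Let $\mathbf x$ be a point of space near $S$, with signed distance $x$. The signed distance of $\mathbf x-\varepsilon\mathbf w$ is $x-\varepsilon\, b(\mathbf x,\mathbf w,\varepsilon)$. Here $b$ is smooth and $b|_{\varepsilon=0}=\mathbf n\cdot\mathbf w$, where $\mathbf n$ is the unit normal. With $s=x/\varepsilon$,
$$\rho_\varepsilon(\mathbf x)=\int_{b<s}\rho_+(\mathbf x-\varepsilon\mathbf w)\varphi(\mathbf w)\,d\mathbf w+\int_{b>s}\rho_-(\mathbf x-\varepsilon\mathbf w)\varphi(\mathbf w)\,d\mathbf w .$$
For small $\varepsilon$ we have $d_{\mathbf w}b\ne0$. So the right side is smooth in $(s,\mathbf x,\varepsilon)$, and it is independent of $s$ for large positive or negative $s$. The same holds for $\kappa_\varepsilon$.

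After multiplication by the coordinate Jacobian, the operator therefore satisfies (L). This positive factor changes neither the zeros of $r_\pm$ nor the time-parametrized rays.

The profile is $(1-\Phi)g_-+\Phi g_+$, where
$$\Phi(s,y')=\int_{\mathbf n\cdot\mathbf w<s}\varphi(\mathbf w)\,d\mathbf w .$$
There are no $xy$ cross terms, so $r=(1-\Phi)r_-+\Phi r_+$. The hypotheses on $\varphi$ imply that $\Phi$ is nondecreasing in $s$ and that $\partial_s\Phi>0$ exactly where $0<\Phi<1$. Also, $r_-$ and $r_+$ never vanish together, because $c_-\ne c_+$.

Since $r(\cdot,q)$ is monotone, every point where it is positive lies in $I_-\cup I_+$. If it has a zero with $0<\Phi<1$, then $r_-r_+<0$. That zero is unique and simple, so $K(q)=\emptyset$.

Thus $r\le0$ on $K(q)$, and equality is possible only where $\Phi\in\{0,1\}$. At such points $\partial_y\Phi=0$, because $0\le\Phi\le1$. The jet there is that of $g_-$ or $g_+$.

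On $K(q)$ we now have $\Lambda\ge0$. So $\int\Lambda\,d\mu=0$ forces $e'=0$ and $r=0$ almost everywhere. By (2),
$$\mathcal T(q)=\begin{cases}\{(0,\ H_{r_\pm}/\partial_\tau r_\pm)\},&r_\pm(q)=0,\\ \emptyset,&r_-(q)\,r_+(q)\ne0.\end{cases}$$
The curves of Theorem 3 are therefore classical rays. Continuing them from chart to chart proves (a).

### Part (b)

Energy estimates give moderate bounds on all time derivatives of $u_\varepsilon$ in $H^1$. The identity
$$\Delta u_\varepsilon=\kappa_\varepsilon^{-1}(\rho_\varepsilon\partial_t^2u_\varepsilon-\nabla\kappa_\varepsilon\cdot\nabla u_\varepsilon)$$
then gives moderate bounds on all derivatives, by induction, as in [DO, §3.1].

Extend $u_\varepsilon$ by zero to $t<0$. By finite propagation speed, this defines a Colombeau solution on $\mathbb R^{1+d}\setminus\{(0,o)\}$. A ray supplied by (a) has bounded speed and cannot enter $t<0$. Followed backwards, it must therefore tend to $(0,o)$. Hence $\mathrm{WF}_g(u)\subset\mathcal C$.

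For the other inclusion we prove a rate of convergence. The principle that such a rate transfers regularity is known as strong association [NPS].

Let $\psi$ be a test function supported in a fixed compact set. Let $v_\varepsilon$ and $v$ be the finite-energy solutions of $P_\varepsilon v_\varepsilon=\psi$ and $Pv=\psi$ that vanish for large $t$. Here $P$ is the unregularized operator. Then
$$\langle u_\varepsilon,\psi\rangle=\int\varphi_\varepsilon(\mathbf x-o)\,v_\varepsilon(0,\mathbf x)\,d\mathbf x,\qquad\langle u^0,\psi\rangle=v(0,o).$$
The second formula is the usual definition of $u^0$ by transposition. All bounds below are proportional to a fixed norm $\|\psi\|_{C^N}$.

By energy estimates, any fixed number of time derivatives of $v$ and $v_\varepsilon$ are bounded in $L^\infty_tH^1$ on bounded time intervals. Interior elliptic regularity then bounds $v(0,\cdot)$ and $v_\varepsilon(0,\cdot)$ in $C^1$ near $o$.

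Meyers' theorem [M] says that an $H^1$ solution of $\operatorname{div}\kappa\nabla v\in L^2$, with $\kappa$ bounded and uniformly positive, lies in $W^{1,2+\delta}_{\rm loc}$ for some $\delta>0$, with a corresponding estimate. We apply it to $v$ and its time derivatives.

The differences $\rho-\rho_\varepsilon$ and $\kappa-\kappa_\varepsilon$ are $O(\varepsilon^{1/l})$ in $L^l_{\rm loc}$ for every finite $l\geq1$. By Hölder's inequality, $(P-P_\varepsilon)v$ and its time derivative are $O(\varepsilon^\theta)$ in $L^\infty_tH^{-1}$, for some $\theta>0$. The energy estimate for
$$P_\varepsilon(v_\varepsilon-v)=(P-P_\varepsilon)v,$$
with one integration by parts in time, gives $\|(v_\varepsilon-v)(0)\|_{L^2}=O(\varepsilon^\theta)$. Interpolate with the $C^1$ bound near $o$. With a smaller $\theta>0$,
$$|\langle u_\varepsilon-u^0,\psi\rangle|\le C\varepsilon^\theta\|\psi\|_{C^N}.$$

For a cutoff $\psi$ and a cone on which $u$ is regular, it follows that
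$$|\widehat{\psi u^0}(\zeta)|\le C\varepsilon^\theta\langle\zeta\rangle^N+C_l\,\varepsilon^{-N'}\langle\zeta\rangle^{-l}\qquad\text{for every }l .$$
Take $\varepsilon=|\zeta|^{-A}$, with first $A$ and then $l$ large. This gives rapid decrease of $\widehat{\psi u^0}$ on the cone. Hence $\mathrm{WF}(u^0)\subset\mathrm{WF}_g(u)$.

### Part (c)

It suffices to show that $\mathcal C\subset\mathrm{WF}(u^0)$. Normalize $S=\{x=0\}$ and $o=(-1,0)$. Near the source, $u^0$ is the free fundamental solution. So all direct rays lie in $\mathrm{WF}(u^0)$.

Let $\xi_\pm(\eta)$ be the boundary value, from $\operatorname{Im}\tau<0$, of the square root of $\tau^2/c_\pm^2-|\eta'|^2$ with positive imaginary part. Solving the transmission problem after a Fourier–Laplace transform in $y$ gives
$$\mathcal F_yu^0=\frac{i}{2\kappa_-\xi_-}\begin{cases}e^{i\xi_-|x+1|}+\mathsf R\,e^{i\xi_-(1-x)},&x<0,\\(1+\mathsf R)\,e^{i\xi_-+i\xi_+x},&x>0,\end{cases}\qquad\mathsf R=\frac{\kappa_-\xi_--\kappa_+\xi_+}{\kappa_-\xi_-+\kappa_+\xi_+}.$$

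The covector $\eta$ is constant along rays, and rays that reach the interface have $\xi_-$ real and nonzero. On this cone, $1+\mathsf R\ne0$. Moreover, $\mathsf R\ne0$ on a dense subset. This follows from $c_-\ne c_+$ if $d\ge2$, and from the additional assumption if $d=1$.

Restrict $u^0$ to $x=x_1$, with $x_1>0$ or $x_1<-1$. Every point of the wave front set of this trace lifts to a point of $\mathrm{WF}(u^0)\subset\mathcal C$. The lift is unique, since rays of $\mathcal C$ cross $x=x_1$ only in the direction away from the source. It therefore suffices to detect each ray in a trace and then propagate within the half-space.

Where $\xi_+\ne0$, each term that is not exponentially decreasing has the form $b(\eta)e^{i\theta(\eta)}$. Here $b$ is smooth and homogeneous, and $\theta$ is real and homogeneous of degree one. Where $b\ne0$, such a term contributes exactly the point $(-\nabla\theta(\eta),\eta)$, at which the corresponding ray crosses $x=x_1$. For a given $\eta$, the direct and reflected rays cross at different times, so they cannot cancel. Since wave front sets are closed, all reflected and transmitted rays lie in $\mathrm{WF}(u^0)$.

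The remaining rays are the head waves, which occur when $d\ge2$ and $c_+>c_-$. They have $\xi_+=0$, glide for a time $T>0$, and then leave into $x<0$. Near such an $\eta$, write $\mathsf R=\mathsf R_0+\mathsf R_1\xi_+$, where $\mathsf R_0,\mathsf R_1$ are smooth and homogeneous and
$$\mathsf R_1=\frac{-2\kappa_-\kappa_+\xi_-}{\kappa_-^2\xi_-^2-\kappa_+^2\xi_+^2}\ne0 .$$

The inverse Fourier transform of $\xi_+$ is a nonzero multiple of the Riesz distribution of order $-1$ [Ri]. For $t>0$ it is a nonzero multiple of
$$\chi_+^{-(d+1)/2}(c_+^2t^2-|y'|^2),$$
where $\chi_+^l(s)=s_+^l/\Gamma(l+1)$ is continued analytically in $l$. Its wave front set in $t>0$ is the entire conormal bundle of the cone. This consists of the points reached by gliding for all times $T>0$.

The elliptic multiplier $\mathsf R_1\xi_-^{-1}e^{i\xi_-(1-x_1)}$ carries these points to the crossing points of the head waves. The direct term and the $\mathsf R_0$ term are microlocally smooth at those points. Hence the head waves also lie in $\mathrm{WF}(u^0)$.

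### Part (d)

The coefficients now have the form $\rho(x/\varepsilon)$ and $\kappa(x/\varepsilon)$, where the profiles $\rho(s),\kappa(s)$ are affine functions of $\Phi(s)$. With $H$ the Heaviside function,
$$\int2s\,(H(s)-\Phi(s))\,ds=\int s^2\Phi'(s)\,ds=0 .$$
If $0\le\Phi\le1$, the left side would be positive. So $\Phi$ leaves $[0,1]$. Since $\Phi(-s)=1-\Phi(s)$, it does so on both sides.

The ratio $\kappa/\rho$ is a strictly monotone function of $\Phi$. Therefore $\min_s\kappa/\rho<c_*^2$, where $c_*=\min(c_-,c_+)$.

For $\theta>0$, consider $\rho^{-1}(-\partial_s\kappa\partial_s+\theta^2\kappa)$ on $L^2(\rho\,ds)$. Its essential spectrum is $[\theta^2c_*^2,\infty)$. Take a test function supported where $\kappa/\rho<c_*^2$. For large $\theta$, its Rayleigh quotient is below $\theta^2c_*^2$. So there is an eigenvalue $\tau_0^2\in(0,\theta^2c_*^2)$, with a smooth, exponentially decreasing eigenfunction $v$. The net
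$$u_\varepsilon=v(x/\varepsilon)\,e^{i(\tau_0t+\theta y_1')/\varepsilon}$$
is an exact moderate solution.

Put $\eta_0=(\tau_0,\theta,0,\dots,0)$. For any cutoff equal to 1 near an interface point, the left side of (1) at $\eta=\eta_0/\varepsilon$ is at least $c\,\varepsilon^{1/2}$, provided the cutoff is nonnegative. This restriction is harmless, because (1) persists on a smaller cone when the cutoff is replaced by one supported where it equals 1.

Hence $(0,y,\eta_0)\in W(u)$ for every $y$. Both $r_-$ and $r_+$ are negative at $\eta_0$, so no classical ray passes through these points. ∎
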